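\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}{Claim}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\rca}{\mathrm{RCA}_0}
\newcommand{\wkl}{\mathrm{WKL}}
\newcommand{\dnr}{\mathrm{DNR}}
\newcommand{\iso}{\mathrm{I}\Sigma^0_1}
\newcommand{\ist}{\mathrm{I}\Sigma^0_2}
\newcommand{\bst}{\mathrm{B}\Sigma^0_2}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\da}{{\downarrow}}
\newcommand{\leqT}{\leq_\mathrm{T}}

\title[Bounded $\dnr$ functions and counting errors]{Separating bounded diagonally non-recursive functions from weak K\"onig's lemma by counting errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

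\begin{abstract}
Dorais, Hirst, and Shafer showed that $\rca + \bst$ cannot derive weak K\"onig's lemma from the existence, for some fixed $k$, of $k$-bounded diagonally non-recursive functions relative to all oracles.  We give a short proof of this theorem and of the construction of low functions on which it rests.  There is only one kind of requirement, and a whole block of requirements is met by maximizing a number with $\Sigma^0_1$ induction.  The proof also yields the optimal range of $k$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{quote}
\itshape All functionals that have yet to err are alike; each erring functional errs in its own way \upshape (after~\cite{Tolstoy}).
\end{quote}

A non-uniform argument in recursion theory often conceals an appeal to induction.  An example is Friedberg's proof, published by Jockusch~\cite[Theorem~5]{Jockusch}, that a diagonally non-recursive function with bounded range computes one with range $\{0,1\}$.  Simpson~\cite{SimpsonTalk} asked whether the corresponding implication, from $\exists k \forall f\, \dnr(k,f)$ to weak K\"onig's lemma ($\wkl$), is provable in $\rca$.  Dorais, Hirst, and Shafer~\cite{DHS} showed that it is provable with $\Sigma^0_2$ induction but not with $\Sigma^0_2$ bounding.  Their main technical theorem produces, in a model of $\bst + \neg\ist$, a low $k$-bounded diagonally non-recursive function that avoids computing diagonally non-recursive functions of finitely many prescribed kinds.  We reprove all of this theorem, with weaker hypotheses and a smaller $k$, and we deduce both of their separations.

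The proof in~\cite{DHS}, which is the only earlier one we know, runs a construction of Ambos-Spies, Kjos-Hanssen, Lempp, and Slaman~\cite{AKLS} along a $\Sigma^0_2$ cut.  As there are few stages, each must handle a block of Turing functionals.  One would like to choose a forcing condition on which as many functionals of the block as possible make an error.  But being a condition is a $\Pi^0_1$ property, so this choice calls for $\ist$.  In~\cite[Lemmas~4.7 and~4.8]{DHS} the obstacle is overcome by growing two infinite trees in stages, one for diagonalization and one for lowness.  The optimization is done along a path, and the paths are then eliminated by the conservation theorems of H\'ajek and Harrington.

Our observation is that one may instead take the greatest $j$ for which the strings that are forbidden or cause $j$ errors form a \emph{large set}.  Largeness is $\Sigma^0_1$, so $\iso$ provides $j$.  One of these strings is then a condition above which further errors are negligible, and the remaining functionals can be treated as one.  This is Lemma~\ref{lem-block}.  It replaces both tree constructions, both conservation theorems, and the passage through eventually diagonally non-recursive functions.  Totality and lowness become special cases of the diagonalization requirements.

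The other ingredients are borrowed.  Large sets come from Kumabe's bushy trees (see~\cite{KL}).  Our conditions, and the end of the proof of Lemma~\ref{lem-block}, follow Khan and Miller's account~\cite[Section~3]{KM} of~\cite{AKLS}.  From~\cite{DHS} we take the plan of working along a cut with blocks whose sizes are set by the construction itself, the ideas of counting satisfied requirements and of pooling the functionals that have not erred, and the final iterations.  No result of these papers is assumed.

\section{Background}

We use only textbook facts about fragments of arithmetic, for which see~\cite{HP} and~\cite{Simpson}.  The standard numbers are denoted by $\omega$, and $\Nb$ is a model of $\iso$, possibly non-standard.  \emph{Finite} always means coded by an element of $\Nb$.  Finite objects are identified with their codes, and a sequence is greater than its entries and its proper initial segments.

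\subsection{Fragments of arithmetic}

Let $f \colon \Nb \to \Nb$.  A $\Sigma^0_n(f)$ formula may have number parameters, but its only set parameter is the graph of $f$.  We write $\iso(f)$ for induction for $\Sigma^0_1(f)$ formulas, and $\bst(f)$ for $\iso(f)$ together with bounding for $\Sigma^0_2(f)$ formulas.  The system $\rca$ consists of the basic axioms of arithmetic, $\Sigma^0_1$ induction, and $\Delta^0_1$ comprehension.  The following are consequences of $\iso(f)$ (see~\cite[Section~I.2]{HP} and~\cite[Theorem~II.3.9]{Simpson}).

\begin{itemize}
\item[(F1)] The $\Sigma^0_1(f)$ formulas are closed under bounded quantifiers.  If $\varphi$ is $\Sigma^0_1(f)$ and $\exists y\, \varphi(x,y)$ holds for all $x$ in a finite set, then some finite function chooses such a $y$ for each $x$.
\item[(F2)] Every bounded $\Sigma^0_1(f)$ set is finite.
\item[(F3)] Suppose that $X$ is defined from $\Sigma^0_1(f)$ formulas using connectives and bounded quantifiers.  Then $X$ is $\Sigma^0_2(f)$, and $X \cap [0,a)$ is finite for all $a$.  So if $X$ is non-empty it has a least element, and if it is also bounded it has a greatest element.
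\end{itemize}
For (F3), note that below a given bound each $\Sigma^0_1(f)$ constituent can be replaced by a finite set, and that the correctness of this finite set is the conjunction of a $\Sigma^0_1(f)$ and a $\Pi^0_1(f)$ statement.

A \emph{cut} is a non-empty initial segment of $\Nb$ closed under successor.  There are countable models of $\bst + \neg\ist$~\cite{PK}, and each of them has a bounded $\Sigma^0_2$ cut: take $\{s : (\forall t \leq s)\varphi(t)\}$, where $\varphi$ is a $\Sigma^0_2$ formula for which induction fails.

\subsection{Turing functionals and lowness}

Let $\Phi_e$ be the $e$th Turing functional.  For a finite string $\rho$, the computation $\Phi_e^{f \oplus \rho}(x)$ has unlimited time and unlimited access to $f$, and it diverges if it requests a value of $\rho$ that is not defined.  An equation or inequality involving computations is understood to assert that they converge.  Under $\iso(f)$, the $\Delta^0_1(f)$ functions are exactly the total functions of the form $\Phi_e^f$ with $e \in \Nb$.  If $h$ is such a function we say that $f$ \emph{computes} $h$ and write $h \leqT f$; then $\Sigma^0_1(h)$ formulas are $\Sigma^0_1(f)$.  We call $f \oplus g$ \emph{low relative to $f$} if the set $(f \oplus g)' = \{e : \Phi_e^{f \oplus g}(e)\da\}$ is $\Delta^0_2(f)$.

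\begin{Lemma}[folklore]\label{lem-low}
Assume $\iso(f)$.  Suppose that $g \restriction a$ is finite for all $a$ and that $f \oplus g$ is low relative to $f$.  Then every $\Sigma^0_2(f \oplus g)$ formula is equivalent to a $\Sigma^0_2(f)$ formula.  If moreover $(f \oplus g)' \cap [0,a)$ is finite for all $a$, then $\iso(f \oplus g)$ holds, and $\bst(f)$ implies $\bst(f \oplus g)$.
\end{Lemma}

\begin{proof}
A bounded formula consults only a finite initial segment of $f \oplus g$, so an oracle machine can evaluate it.  Hence each $\Sigma^0_1(f \oplus g)$ formula $\varphi(y)$ is equivalent to $u(y) \in (f \oplus g)'$ for some primitive recursive $u$.  By lowness, $\Pi^0_1(f \oplus g)$ formulas are $\Sigma^0_2(f)$, and therefore so are $\Sigma^0_2(f \oplus g)$ formulas.  Under the additional hypothesis each set $\{y < a : \varphi(y)\}$ is finite, which gives induction for $\varphi$.  The last assertion follows.
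\end{proof}

\subsection{Diagonally non-recursive functions}

A function $g$ is $\dnr(k,f)$ if all its values are less than $k$ and there is no $x$ with $g(x) = \Phi_x^f(x)$.  As a statement, $\dnr(k,f)$ says that such a $g$ exists.  No $\dnr(k,f)$ function is computed by $f$.  If $h \leqT f$ and $g$ is $\dnr(k,f)$, then $g \circ u$ is $\dnr(k,h)$, where $u(x)$ is an index that uses $f$ to simulate $\Phi_x^h(x)$.  Finally, $\rca + \wkl$ proves $\forall f\, \dnr(2,f)$: take a path through the infinite tree of binary strings $\sigma$ such that no $\Phi_x^f(x)$ with $x < |\sigma|$ outputs $\sigma(x)$ within $|\sigma|$ steps.

\section{Some combinatorics of large sets}

Fix $k \geq 2$ and a function $f$ such that $\iso(f)$ holds.  A \emph{string} is a finite sequence of numbers less than $k$.  The two lemmas of this section are well known.  We prove them to show that $\iso(f)$ is enough.

\begin{Definition}
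A set $U$ of strings is \emph{$m$-large above $\sigma$} if there is a finite set $T$ of extensions of $\sigma$, called a \emph{witness}, such that $\sigma \in T$ and each member of $T$ either lies in $U$ or has more than $m$ immediate successors in $T$.  Otherwise $U$ is \emph{$m$-small above $\sigma$}.
\end{Definition}

Thus $m$-large means $(m+1)$-big in the terminology of~\cite{KM}.  Suppose that $U$ is $m$-small above $\sigma$.  Then $\sigma \notin U$, and $U$ is $m'$-small above $\sigma$ for all $m' \geq m$.  If every extension of $\sigma$ in $V$ belongs to $U$, then $V$ is also $m$-small above $\sigma$.  By (F1), largeness of a $\Sigma^0_1(f)$ set is a $\Sigma^0_1(f)$ property, uniformly in all parameters.

\begin{Lemma}[see {\cite[Lemma~2.6]{KM}}]\label{lem-concat}
Let $U$ and $V$ be $\Sigma^0_1(f)$.  If $U$ is $m$-large above $\sigma$ and $V$ is $m$-small above $\sigma$, then $V$ is $m$-small above some $\tau \supseteq \sigma$ in $U$.
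\end{Lemma}

\begin{proof}
Let $T$ be a witness for $U$.  If the conclusion fails, use (F1) and (F2) to choose, for each $\tau \in T \cap U$, a witness $T_\tau$ that $V$ is $m$-large above $\tau$.  Then $T \cup \bigcup_\tau T_\tau$ witnesses that $V$ is $m$-large above $\sigma$.
\end{proof}

\begin{Lemma}[see {\cite[Lemma~2.7]{KM}}]\label{lem-union}
If the sets $V_v$ for $v < b$ are uniformly $\Sigma^0_1(f)$ and each is $m$-small above $\sigma$, then their union is $bm$-small above $\sigma$.
\end{Lemma}

\begin{proof}
Suppose that $T$ witnesses that the union is $bm$-large above $\sigma$.  By (F3), there is a longest $\tau \in T$ above which every $V_v$ is $m$-small.  This $\tau$ lies in no $V_v$, so it has more than $bm$ immediate successors in $T$, and above each of them some $V_v$ is $m$-large.  By (F1) and the finite pigeonhole principle, a single $v$ serves for more than $m$ of them.  Adding $\tau$ to the union of the corresponding witnesses shows that $V_v$ is $m$-large above $\tau$, a contradiction.
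\end{proof}

\section{Low $\dnr(k,f)$ functions by counting errors}

Both separations come from iterating the following theorem.

\begin{Theorem}\label{thm-main}
Assume $\iso(f)$, and let $n \in \omega$ be positive.  Suppose that
\begin{itemize}
\item for each $i < n$, we have $b_i \geq 1$, $h_i \leqT f$, and $f$ computes no $\dnr(b_i,h_i)$ function;
\item $I$ is a $\Sigma^0_2(f)$ cut;
\item $k > b_{\max}^s$ for all $s \in I$, where $b_{\max} = \max_{i<n} b_i$.
\end{itemize}
Then there is a $\dnr(k,f)$ function $g$ such that
\begin{itemize}
\item[(i)] $f \oplus g$ is low relative to $f$, $\iso(f \oplus g)$ holds, and $\bst(f)$ implies $\bst(f \oplus g)$;
\item[(ii)] for each $i < n$, $f \oplus g$ computes no $\dnr(b_i,h_i)$ function.
\end{itemize}
\end{Theorem}

This contains~\cite[Theorem~4.1]{DHS}, whose proof likewise takes the cut to have no set parameter other than $f$.  There the model is countable and satisfies $\bst$, and
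\[
k = 2\prod_{s < k_0} 2^{s^2 + b_{\max} + 1} > (b_{\max}+1)^{k_0}
\]
for some $k_0$ above $I$.  (Requiring $b_i \geq 1$ loses nothing, as there are no $\dnr(1,h)$ functions.)

Fix $f$ and $k$.  A condition consists of an initial segment of $g$ and a list of computations that are forbidden to return small values.

\begin{Definition}
For a finite set $D$ of triples, let
\[
B_D = \{\rho : (\exists x < |\rho|)(\rho(x) = \Phi_x^f(x))\} \cup \{\rho : (\exists \la e,x,b \ra \in D)(\Phi_e^{f \oplus \rho}(x) < b)\}.
\]
\begin{itemize}
\item An \emph{$m$-condition} is a pair $(\sigma,D)$ such that $B_D$ is $m$-small above $\sigma$.  A pair $(\tau,D')$ \emph{extends} $(\sigma,D)$ if $\tau \supseteq \sigma$ and $D' \supseteq D$.
\item An index $e$ \emph{$h$-errs on $\rho$} if $\Phi_e^{f \oplus \rho}(x) = \Phi_x^h(x)$ for some $x$.
\item The pair $(\sigma,D)$ \emph{$(b,h)$-defeats $e$} if $e$ $h$-errs on $\sigma$ or $\la e,x,b \ra \in D$ for some $x$.
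\end{itemize}
\end{Definition}

Being an $m$-condition is $\Pi^0_1(f)$.  For $h \leqT f$, erring and defeating are $\Sigma^0_1(f)$.  Errors and membership in $B_D$ persist when a string is extended.

The pair $(\emptyset,\emptyset)$ is a $1$-condition.  Otherwise take a witness $T$ and a longest $\tau \in T \setminus B_\emptyset$.  Then $\tau$ has two immediate successors in $T$, and at most one of them is in $B_\emptyset$, contrary to the choice of $\tau$.

\begin{Lemma}\label{lem-block}
Let $b \geq 1$ and $h \leqT f$, and suppose that $f$ computes no $\dnr(b,h)$ function.  For every $a$, each $m$-condition $(\sigma,D)$ extends to a $bm$-condition that $(b,h)$-defeats all $e < a$.
\end{Lemma}

\begin{proof}
Consider the uniformly $\Sigma^0_1(f)$ sets
\[
U_j = B_D \cup \{\rho : \text{at least $j$ indices $e < a$ $h$-err on $\rho$}\}.
\]
Above $\sigma$, the set $U_0$ is $m$-large and the set $U_{a+1} = B_D$ is $m$-small.  By $\iso(f)$, there is a $j$ such that $U_j$ is $m$-large and $U_{j+1}$ is $m$-small above $\sigma$.  Lemma~\ref{lem-concat} gives a $\tau \supseteq \sigma$ in $U_j$ above which $U_{j+1}$ is $m$-small.  In particular $\tau \notin B_D$, so at least $j$ indices below $a$ $h$-err on $\tau$.  Let $E$ be the set of $e < a$ that do not $h$-err on $\tau$, which is finite by (F2), and let
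\[
V_{x,v} = B_D \cup \{\rho : (\exists e \in E)(\Phi_e^{f \oplus \rho}(x) = v)\}.
\]
If $v = \Phi_x^h(x)$, then each extension of $\tau$ in $V_{x,v}$ either is in $B_D$ or makes one more index err, so it lies in $U_{j+1}$.  Therefore
\[
v = \Phi_x^h(x) \quad\text{implies that}\quad \text{$V_{x,v}$ is $m$-small above $\tau$.}
\]

If every $x$ had a $v < b$ with $V_{x,v}$ $m$-large above $\tau$, then by searching for one $f$ would compute a $\dnr(b,h)$ function.  So there is an $x$ such that $V_{x,v}$ is $m$-small above $\tau$ for all $v < b$.  Let $D' = D \cup \{\la e,x,b \ra : e \in E\}$.  By Lemma~\ref{lem-union}, the set $B_{D'} = \bigcup_{v<b} V_{x,v}$ is $bm$-small above $\tau$.  Thus $(\tau,D')$ is a $bm$-condition, and it $(b,h)$-defeats all $e < a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Write $I = \{s : \exists w\, \theta(s,w)\}$, where $\theta$ is $\Pi^0_1(f)$.  We apply Lemma~\ref{lem-block} repeatedly, always taking $a$ to be the code of the construction so far.  Let $p_0 = (\emptyset,\emptyset)$.  A \emph{run} is a finite sequence $r = \la (p_1,w_1), \dots, (p_\ell,w_\ell) \ra$, possibly empty, such that for each $s < \ell$ the entry $(p_{s+1},w_{s+1})$ is the least pair $(p,w)$ for which
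\begin{itemize}
\item $\theta(s+1,w)$ holds;
\item $p$ is a $b_{\max}^{s+1}$-condition extending $p_s$;
\item $p$ $(b_i,h_i)$-defeats every $e$ less than the code of $r \restriction s$, where $i = s \bmod n$.
\end{itemize}
Fact (F3) applies both to the set of pairs satisfying these clauses and to the set of runs.  Two runs have no first point of disagreement, so one extends the other.  The length $\ell$ of a run is in $I$, and hence so is $\ell+1$.  By Lemma~\ref{lem-block} and (F3), every run can therefore be extended by one entry.

Let $J \subseteq I$ be the set of lengths of runs.  For each $s \in J$ we have a well-defined $b_{\max}^s$-condition $p_s = (\sigma_s,D_s)$, and the relation ``$s \in J$ and $p = p_s$'' is $\Sigma^0_2(f)$.  Let $g = \bigcup_{s \in J} \sigma_s$.

\begin{Claim}\label{cl-defeat}
For all $a$ and all $i < n$, some $p_s$ $(b_i,h_i)$-defeats every $e < a$.
\end{Claim}

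There is no greatest run, so by (F3) there is a run greater than $a$.  Extend it, fewer than $n$ times, until its length $s$ satisfies $s \bmod n = i$.  Then $p_{s+1}$ is as required.

\begin{Claim}\label{cl-avoid}
No initial segment of $g$ lies in any $B_{D_s}$.
\end{Claim}

Otherwise $\sigma_t \in B_{D_s} \subseteq B_{D_t}$ for some $t \geq s$ in $J$, although $p_t$ is a condition.

\medskip

Now let $H_e = \{\rho : \Phi_e^{f \oplus \rho}(e)\da\}$.  Let $e^*$ be an index, primitive recursive in $e$, for the functional that on any input runs $\Phi_e(e)$ with its oracle and outputs $0$ if this halts.  Say that $p_s$ \emph{decides $e$} if it $(b_0,h_0)$-defeats $e^*$.  In that case the two alternatives in the definition of defeating give
\begin{equation}\label{eq-decide}
\sigma_s \in H_e \quad\text{or}\quad H_e \subseteq B_{D_s}.
\end{equation}
By Claim~\ref{cl-defeat}, for each $a$ a single $p_s$ decides all $e < a$.

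\begin{Claim}\label{cl-total}
The function $g$ is total and is $\dnr(k,f)$.
\end{Claim}

Given $t$, let $e$ be a program that requests the value of $\rho$ at $t$ and halts, so that $H_e = \{\rho : |\rho| > t\}$.  Let $p_s$ decide $e$.  Since $k > b_{\max}^s$, the extensions of $\sigma_s$ of length at most $|\sigma_s|+t+1$ witness that $H_e$ is $b_{\max}^s$-large above $\sigma_s$.  So $H_e \nsubseteq B_{D_s}$, and~\eqref{eq-decide} gives $|\sigma_s| > t$.  Thus $g$ is total and each $g \restriction t$ is finite.  By Claim~\ref{cl-avoid}, $g$ is $\dnr(k,f)$.

\medskip

We prove (i).  If $p_s$ decides $e$, then by~\eqref{eq-decide} and Claim~\ref{cl-avoid},
\[
e \in (f \oplus g)' \quad\text{if and only if}\quad \sigma_s \in H_e.
\]
Hence $(f \oplus g)'$ and its complement are defined by the $\Sigma^0_2(f)$ statements ``some $p_s$ decides $e$ and has $\sigma_s \in H_e$'' and ``some $p_s$ decides $e$ and has $\sigma_s \notin H_e$.''  Moreover, if $p_s$ decides all $e < a$, then $(f \oplus g)' \cap [0,a) = \{e < a : \sigma_s \in H_e\}$, which is finite by (F2).  Lemma~\ref{lem-low} now gives (i).

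For (ii), fix $e$ and $i$, and let $p_s$ $(b_i,h_i)$-defeat $e$.  If $e$ $h_i$-errs on $\sigma_s$, then $\Phi_e^{f \oplus g}(x) = \Phi_x^{h_i}(x)$ for some $x$.  If $\la e,x,b_i \ra \in D_s$, then by Claim~\ref{cl-avoid} the computation $\Phi_e^{f \oplus g}(x)$ diverges or has value at least $b_i$.  In neither case is $\Phi_e^{f \oplus g}$ a $\dnr(b_i,h_i)$ function.
\end{proof}

The separations follow as in~\cite{DHS}.

\begin{Theorem}[{\cite[Theorem~4.9]{DHS}}]\label{thm-nobound}
Over $\rca + \bst$, the statement $\forall f \exists k\, \dnr(k,f)$ does not imply $\exists k \forall f\, \dnr(k,f)$.
\end{Theorem}

\begin{proof}
Take a countable $\Nb \models \bst$ with a $\Sigma^0_2$ cut $I$ and a number $c$ above $I$.  Let $(b_j : j \in \omega)$ be increasing and cofinal in $\Nb$, with $b_0 \geq 2$.  We define functions $f_j$ for $j \in \omega$ so that $\bst(f_j)$ holds and $f_j$ computes no $\dnr(b_i,f_i)$ function for any $i \leq j$.  The case $i = j$ is automatic, so we may start with $f_0 = 0$.  Given $f_j$, apply Theorem~\ref{thm-main} to the pairs $(b_i,f_i)$ for $i \leq j$ to get a $\dnr(b_j^c,f_j)$ function $g_j$, and let $f_{j+1} = f_j \oplus g_j$.

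Let $\mathcal S$ consist of the functions computed by some $f_j$.  Any finitely many of them are computed by a single $f_j$, so $(\Nb,\mathcal S) \models \rca + \bst$.  If $h \leqT f_j$, then $f_{j+1}$ computes a $\dnr(b_j^c,h)$ function, so $\forall f \exists k\, \dnr(k,f)$ holds.  But each $k$ is below some $b_i$, and then $\mathcal S$ contains no $\dnr(k,f_i)$ function.
\end{proof}

\begin{Theorem}[{\cite[Theorem~4.10]{DHS}}]\label{thm-nowkl}
Over $\rca + \bst$, the statement $\exists k \forall f\, \dnr(k,f)$ does not imply $\wkl$.
\end{Theorem}

\begin{proof}
Repeat the preceding construction, but at every step apply Theorem~\ref{thm-main} to the single pair $(2,f_0)$ with $k = 2^c$.  The resulting model of $\rca + \bst$ satisfies $\forall f\, \dnr(2^c,f)$.  It contains no $\dnr(2,f_0)$ function, so $\wkl$ fails in it.
\end{proof}

\section{An observation concerning the bound $k$}

This section is not needed for the results above.  It shows that the hypothesis on $k$ in Theorem~\ref{thm-main} cannot be weakened.  The argument is Friedberg's~\cite[Theorem~5]{Jockusch}, as formalized in~\cite[Theorem~2.7]{DHS}; we only extract a cut from it.

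\begin{Proposition}
Assume $\iso(f)$, and let $b, k \geq 2$.  The following are equivalent.
\begin{itemize}
\item[(a)] There is a $\Sigma^0_2(f)$ cut $I$ such that $k > b^s$ for all $s \in I$.
\item[(b)] There is a $\dnr(k,f)$ function $g$ such that $\iso(f \oplus g)$ holds, $f \oplus g$ is low relative to $f$, and $f \oplus g$ computes no $\dnr(b,f)$ function.
\end{itemize}
\end{Proposition}

\begin{proof}
Theorem~\ref{thm-main} for the single pair $(b,f)$ shows that (a) implies (b).  Assume (b), and let $c$ be least with $k \leq b^c$.  For a sequence of numbers $\vec x$ of length $c$, let $d(\vec x)$ be an index for the program that, with oracle $f$ and on any input, tries to compute $\sum_{j<c} \Phi_{x_j}^f(x_j)\, b^j$.  Let $G(\vec x,j)$ be the coefficient of $b^j$ in the base $b$ expansion of $g(d(\vec x))$.

A \emph{completion} of a sequence $\vec y$ of length $s \leq c$ is an $\vec x \supseteq \vec y$ of length $c$ such that $\Phi_{x_j}^f(x_j) = G(\vec x,j)$ whenever $s \leq j < c$.  A sequence of length $c$ is its own completion.  The empty sequence has none, because a completion $\vec x$ would give $g(d(\vec x)) = \Phi^f_{d(\vec x)}(d(\vec x))$.

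Let $I$ be the set of $s \leq c$ for which there is a $\vec y$ of length $s$ such that no initial segment of $\vec y$, including $\vec y$ itself, has a completion.  This set is $\Sigma^0_2(f \oplus g)$, hence $\Sigma^0_2(f)$ by Lemma~\ref{lem-low}.  It is closed downward, contains $0$, and omits $c$, so $k > b^s$ for all $s \in I$.  Suppose that $\vec y$ witnesses $s \in I$ but that $s+1 \notin I$.  Then ${\vec y}^{\,\smallfrown} z$ has a completion for every $z$.  Given $z$, use $f \oplus g$ to search for such a completion $\vec x$, and output $G(\vec x,s)$.  The output is not $\Phi_z^f(z)$, since $\vec x$ is not a completion of $\vec y$.  So $f \oplus g$ computes a $\dnr(b,f)$ function, contrary to (b).  Hence $I$ is a cut.
\end{proof}

\end{document}
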